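\documentclass{article}
\usepackage{amsmath,amssymb}
\def\qed{{\hfill{\vrule height5pt width3pt depth0pt}\medskip}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cov}{\Longrightarrow}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{con}[thm]{Conjecture}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\begin{center}
{\bf \large Hyperbolic Horseshoes from Topological Crossings in Any Dimension -- A Theorem and Two Counterexamples}

\vskip 0.4cm
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider a hyperbolic fixed point whose stable and unstable manifolds cross topologically. We prove that a transversal homoclinic orbit exists, in any dimension, if the map is smooth, the crossing has finite multiplicity and the eigenvalues are multiplicatively independent. We also give a version for symplectic maps. Without an assumption on the eigenvalues the statement fails for a quadratic symplectic map of $\R^4$. Without smoothness it fails for a $C^1$ map conjugate to Smale's horseshoe. The second example disproves a conjecture of Wilczak and Zgliczy\'nski.
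\end{abstract}

\section{Introduction and statement of results}

In \cite{WZ} Wilczak and Zgliczy\'nski established, with computer assistance, homo- and heteroclinic connections between two Lyapunov orbits in the Sun-Jupiter-Oterma system. Their tool, the covering relation, shows that invariant manifolds cross in a topological sense. It does not show that they are transversal, so it does not yield the hyperbolic set described in \cite{KLMR}. They conjectured that this set exists anyway. The notions used below are recalled in Section~\ref{sec:top}.

\begin{con}\label{con}
{\rm \cite[Section 10]{WZ}} Let a diffeomorphism $f$ be hyperbolic on h-sets $N_0$ and $N_1$, and let
\begin{equation}\label{eq:chains}
N_0\cov N_0\cov \cdots\cov N_1,\qquad N_1\cov N_1\cov\cdots\cov N_0
\end{equation}
be chains of covering relations. Then some iterate of $f$ has a hyperbolic invariant set in $N_0\cup N_1$, which is put in one-to-one correspondence with the shift on two symbols by the itineraries of its points.
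\end{con}

The correspondence has to be read as a bijection onto the whole shift, since otherwise a fixed point would do.

Behind the conjecture is a general question, which is the subject of this paper: {\em does a topological crossing of invariant manifolds force a transversal one?} It matters because degree arguments give only topological crossings, while the theory of hyperbolic sets needs transversal ones. The following is known.
\begin{description}
\item[1.] Topological crossings and covering relations give symbolic dynamics and positive entropy \cite{BW,ZG}.
\item[2.] On surfaces, crossings of finite order were treated in \cite{Co,CR,HW}. For $C^{1+\alpha}$ surface diffeomorphisms Katok's theorem \cite{Ka} turns positive entropy into a hyperbolic horseshoe. Its $C^1$ version is part of a question raised in \cite{BCL}.
\item[3.] In higher dimensions Katok's argument is not available, because Lyapunov exponents may vanish. The closest result we know is due to Rayskin \cite{Ra}. It assumes that one of the two manifolds is a curve, together with linearizability and further conditions on the manifolds.
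\item[4.] In a given system transversality can be verified with cone conditions \cite{KWZ}. This requires bounds for derivatives along the whole connection.
\end{description}

Complex numbers $\lambda_1,\dots,\lambda_l$ are {\em multiplicatively independent} if $\prod\lambda_j^{e_j}\neq1$ for all nonzero $e\in\mathbb{Z}^l$. Eigenvalues are always listed with multiplicity. Our main result is the following.

\begin{thm}\label{thm:main}
Let $p$ be a hyperbolic fixed point of a $C^\infty$ diffeomorphism $f$, and let $q$ be a homoclinic crossing of finite multiplicity. Assume one of the following conditions.
\begin{description}
\item[(a)] The eigenvalues of $Df(p)$ are multiplicatively independent.
\item[(b)] $f$ is symplectic, the eigenvalues of $Df(p)$ outside the unit circle are multiplicatively independent, and $q$ is in general position.
\end{description}
Then $q$ is a limit of transversal homoclinic points of $p$.
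\end{thm}

The dimensions of $W^u(p)$ and $W^s(p)$ are arbitrary, and so are the order and the corank of the tangency. Condition (a) holds for almost every matrix $Df(p)$, and it involves nothing along the connection. For covering relations with one unstable direction it gives a form of Conjecture~\ref{con} in every dimension.

\begin{cor}\label{cor}
Let $f$ be a real analytic diffeomorphism of $\R^d$ with chains {\rm (\ref{eq:chains})}, where $N_0\cap N_1=\emptyset$ and all h-sets have one unstable direction. Let $p\in{\rm int}\,N_0$ be a hyperbolic fixed point which satisfies {\rm (a)} and whose local invariant manifolds span $N_0$. Then the conclusion of Conjecture~\ref{con} holds.
\end{cor}

The next theorem shows that the assumption on the eigenvalues cannot simply be dropped.

\begin{thm}\label{thm:quad}
Let $G$ be the symplectic map of $\R^4$ defined by the recurrence
\begin{equation}\label{eq:quad}
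\begin{aligned}
x_{n+1}+x_{n-1}&=10x_n-2x_n^2-w_n^2,\\
w_{n+1}+w_{n-1}&=10w_n-2x_nw_n .
\end{aligned}
\end{equation}
The origin is a hyperbolic fixed point with a homoclinic crossing of finite multiplicity. On the set of bounded orbits $G$ is conjugate to the shift on two symbols. The only nonempty hyperbolic set of $G$ is the origin.
\end{thm}

Smoothness cannot be dropped either, even on the plane.

\begin{thm}\label{thm:c1}
There is a $C^1$ diffeomorphism $f$ of the sphere $\R^2\cup\{\infty\}$ with the following properties.
\begin{itemize}
\item $f$ is topologically conjugate to Smale's horseshoe map, and corresponding periodic orbits have the same multipliers.
\item Every hyperbolic set of $f$ consists of periodic orbits. In particular $f$ has no transversal homoclinic point.
\item The restriction of $f$ to $\R^2$ satisfies the assumptions of Conjecture~\ref{con}, but not its conclusion.
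\end{itemize}
\end{thm}

Thus Conjecture~\ref{con} is false for $C^1$ maps. In this class Katok's hyperbolic horseshoe can be absent even when the topological dynamics is exactly that of a horseshoe.

The paper is arranged as follows. Section~\ref{sec:top} contains the definitions. In Section~\ref{sec:main} we deduce Theorem~\ref{thm:main} and Corollary~\ref{cor} from an algebraic lemma, which is proved in Section~\ref{sec:alg}. Sections~\ref{sec:quad} and \ref{sec:c1} contain the two examples, and Section~\ref{sec:fut} lists what remains open.

Let us separate the new ideas from the borrowed ones. Looking for transversality among orbits that follow the homoclinic loop several times goes back to Conley \cite{Co}. The first new point is that, for independent eigenvalues, the iterates of $Df(p)$ can be replaced by free diagonal matrices. Sard's theorem still does not suffice, because these matrices do not move orbits that lie in coordinate subspaces. The second new point is a dimension count on the cotangent bundle, in the spirit of Kleiman's theorem \cite{Kl}, which handles such orbits by using many passages.

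Maps with the topological dynamics of a hyperbolic set and one orbit of tangency are known, see \cite{LR}. In Theorem~\ref{thm:c1} we have to spoil every nonperiodic orbit. We use successive conjugations \cite{AK}, Krieger's markers \cite{Kr}, and rotations at places where invariant directions are close \cite{Bo}. The gaps of the Cantor set provide room for $C^1$ perturbations, as in \cite{Mo}.

\section{Topological tools}\label{sec:top}

\subsection{Crossings}

Let $p$ be a hyperbolic fixed point in dimension $d$, and let $u=\dim W^u(p)$, $0<u<d$. Let $q\ne p$ be a homoclinic point. Choose a local parametrization $\gamma:(\R^u,0)\to (W^u(p),q)$, and a submersion $\rho$ with values in $\R^u$ whose zero set is the piece of $W^s(p)$ through $q$. Put $\varphi=\rho\circ\gamma$. The point $q$ is transversal iff $D\varphi(0)$ is invertible.

\begin{defn}
The point $q$ is a {\em crossing} if $0$ is an isolated zero of $\varphi$ with nonzero Brouwer degree. It has {\em finite multiplicity} if the Taylor series of the components of $\varphi$ generate an ideal of finite codimension in $\R[[x_1,\dots,x_u]]$.
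\end{defn}

These notions do not depend on the choices. An ideal of finite codimension contains all monomials of some degree $m$. Hence finite multiplicity and Taylor's formula give, near $0$,
\begin{equation}\label{eq:loj}
|x|^m\le C|\varphi(x)| .
\end{equation}
If $f$ is analytic and $u=1$, then every crossing has finite multiplicity.

Under the assumption on eigenvalues in (b), the restrictions of $f$ to $W^u(p)$ and $W^s(p)$ can be linearized and diagonalized, uniquely up to diagonal changes of coordinates. We say that $q$ is in {\em general position} if none of its coordinates on either manifold vanishes. For $d=2$ this is automatic.

\subsection{Covering relations}

We need only the case of one unstable direction. An {\em h-set} $N$ is a compact set, together with a homeomorphism of $\R^d$ which maps it onto $[-1,1]\times \overline{B}$, where $B$ is the unit ball in $\R^{d-1}$. We denote these coordinates by $(x,y)$. The set $N^-$ consists of the two faces $x=\pm1$, and $N^+=[-1,1]\times\partial B$.

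We write $N\cov M$ if $f|_N$ is homotopic, through maps $h_t$ with
\[
h_t(N^-)\cap M=\emptyset,\qquad h_t(N)\cap M^+=\emptyset ,
\]
to a map $(x,y)\mapsto(A(x),0)$ such that $A(-1)$ and $A(1)$ lie on opposite sides of $[-1,1]$.

\begin{lem}\label{lem:path}
Let $N\cov M$. Every path in $N$ that joins the faces of $N^-$ has a subpath which $f$ maps to a path in $M\setminus M^+$ joining the faces of $M^-$.
\end{lem}
{\em Proof:} Define $\Pi:\R^d\setminus M^+\to\R/2\mathbb{Z}$ by $\Pi=x$ on $M$ and $\Pi=1$ outside $M$. This map is continuous. If $c$ is the given path, then $\Pi\circ h_t\circ c$ is a loop based at $1$ for every $t$. Its winding number is $\pm1$ at the end of the homotopy, hence also for $f$. So some subpath goes once around the circle and meets $1$ only at its ends. \qed

We say that the local invariant manifolds of $p$ {\em span} $N$ if $u=1$, the local unstable manifold contains an arc in $N$ joining the faces of $N^-$, and the local stable manifold contains a graph $x=g(y)$ over $\overline B$ with $|g|<1$.

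In \cite[Section 4]{WZ} a planar map is called {\em hyperbolic on $N$} if $N$ is a rectangle centered at a fixed point and $Df=(f_{ij})$ satisfies certain inequalities on $N$. For a square they read
\begin{equation}\label{eq:hyp}
\sup|f_{12}|<\inf|f_{11}|-1,\qquad \sup|f_{21}|<1-\sup|f_{22}| .
\end{equation}

\subsection{Hyperbolic sets}

Hyperbolic sets are compact. We use three standard facts, see \cite{KH}.
\begin{description}
\item[H1.] Along an orbit in a hyperbolic set, the variational equation has no nonzero solution bounded on $\mathbb{Z}$.
\item[H2.] (Birkhoff--Smale) If $q$ is a transversal homoclinic point of $p$, then the closure of its orbit is hyperbolic. For any disjoint neighborhoods of $p$ and $q$, some iterate of the map has a hyperbolic invariant set in their union, whose itineraries give a bijection onto the shift on two symbols.
\item[H3.] For continuous linear cocycles over a fixed homeomorphism of a compact space, uniform hyperbolicity is an open condition, and the splitting depends continuously on the cocycle.
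\end{description}

\section{Existence of transversal homoclinic orbits}\label{sec:main}

\subsection{Passage near the fixed point}

We use complex eigencoordinates $z=(x,y)\in\C^u\times\C^{d-u}$, where $x$ is unstable and $y$ is stable. The real phase space is the subset on which coordinates with conjugate eigenvalues are conjugate. The same convention applies to all parameters. Taylor series are regarded as series over $\C$. Put $\mu_j=\lambda_j^{-1}$ for $j\le u$ and $\mu_j=\lambda_j$ for $j>u$, so that $|\mu_j|<1$.

By the Sternberg--Chen theorem \cite[Section 6.6]{KH}, formally conjugate hyperbolic germs are $C^\infty$ conjugate. In case (a) there are no resonances, so $f$ is linear in a smooth chart around $p$. In case (b) we obtain the Birkhoff normal form
\[
x_j\mapsto\lambda_je^{\omega_j(I)}x_j,\qquad y_j\mapsto\lambda_j^{-1}e^{-\omega_j(I)}y_j,\qquad I_j=x_jy_j,\quad \omega_j(0)=0,
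\]
with smooth functions $\omega_j$. We take a small polydisc as the chart.

Choose points $q^-=(x^-,0)$ and $q^+=(0,y^+)$ of the orbit of $q$ inside the chart. Let $T=(T^u,T^s)$ be the iterate of $f$ with $T(q^-)=q^+$. We may take $\varphi(x)=T^u(x^-+x,0)$. In case (b) all coordinates of $x^-$ and $y^+$ are nonzero.

For large $n$, orbits that go in $n$ steps inside the chart from $(x,y)$ near $q^+$ to $(x',y')$ near $q^-$ are described by
\begin{equation}\label{eq:pass}
x=Ax',\qquad y'=By .
\end{equation}
In case (a), $A={\rm diag}(t_1,\dots,t_u)$ and $B={\rm diag}(t_{u+1},\dots,t_d)$, where $t_j=\mu_j^n$.

In case (b), $A=B={\rm diag}(t_j\alpha_j)$, where $t_j=\mu_j^n$ and $\alpha_j=e^{-n\omega_j(I)}$ for $j\le u$. Write $\omega_j=\sum_l\omega_{jl}I_l$ with smooth $\omega_{jl}$, and put $\sigma_j=nt_j$. Then
\[
\alpha_j=\exp\Big(-\sum_l\omega_{jl}(I)\,\sigma_l\alpha_lx'_ly_l\Big),\qquad I_l=t_l\alpha_lx_l'y_l .
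\]
By the implicit function theorem these equations define $\alpha$ as a smooth function of $(x',y,t,\sigma)$ near $(x^-,y^+,0,0)$, with $\alpha_j=1$ for $\sigma=0$. With this function, (\ref{eq:pass}) describes an open piece of the graph of $f^n$. The intermediate points stay in the chart, because each $|x_j|$ increases and each $|y_j|$ decreases.

\subsection{Orbits that follow the loop $k$ times}

We fix
\[
k=(4^d)!\ \text{ in case (a)},\qquad k=2\ \text{ in case (b)}.
\]
For points $z_i=(x_i,y_i)$ near $q^-$, $i=1,\dots,k$, consider the system
\begin{equation}\label{eq:sys}
y_1=0,\qquad T^u(z_i)=A_ix_{i+1},\quad y_{i+1}=B_iT^s(z_i)\quad(1\le i<k),\qquad T^u(z_k)=0 .
\end{equation}
In case (a) the $i$-th passage has its own parameters $t_{i1},\dots,t_{id}$, and there is no $\sigma$. In case (b) there is one passage. We write the system as $\Phi(Z;t,\sigma)=0$, where $Z=(z_i-q^-)_i$. It has $kd$ equations in $kd$ unknowns. Let $J=\det \partial\Phi/\partial Z$.

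If the parameters come from passage times $n_1,\dots,n_{k-1}$, then a solution gives a homoclinic point $z_1$. The kernel of $\partial\Phi/\partial Z$ consists of the tangent orbits that start in $TW^u(p)$ and end in $TW^s(p)$. So $z_1$ is transversal iff $J\ne0$.

\begin{lem}\label{lem:exist}
There is a neighborhood of $Z=0$ in which {\rm (\ref{eq:sys})} has a solution for all small parameters. Every solution in it satisfies $|Z|\le C|t|^{1/m}$.
\end{lem}
{\em Proof:} For zero parameters the system is $y_i=0$, $T^u(z_i)=0$, $i=1,\dots,k$. It has an isolated zero of degree $\pm(\deg\varphi)^k\neq0$, and this gives existence. For any solution, $y_i$ and $T^u(z_i)$ are $O(|t|)$. Hence $T^u(x_i,0)=O(|t|)$, and we apply (\ref{eq:loj}). \qed

The following lemma is proved in Section~\ref{sec:alg}.

\begin{lem}\label{lem:key}
The ideal of $\C[[Z,t,\sigma]]$ generated by the Taylor series of $J$ and of the components of $\Phi$ contains a series $\Delta(t,\sigma)$, independent of $Z$, with $\Delta(t,0)\ne0$.
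\end{lem}

\noindent{\bf Proof of Theorem~\ref{thm:main}:} We first choose the passage times.

In case (a) put $n_i=n+\nu_i$, so that $t_{ij}=\mu_j^{n+\nu_i}$. For $e\in\mathbb{N}^d$, let $\Delta_e$ be the part of $\Delta$ which, for each $j$, has total degree $e_j$ in $t_{1j},\dots,t_{k-1,j}$. It is a polynomial, and some $\Delta_e$ is nonzero. By independence, distinct monomials evaluated at $t_{ij}=\mu_j^{\nu_i}$ are distinct characters of $\nu\in\mathbb{N}^{k-1}$. They are therefore linearly independent, and we can fix $\nu$ so that some $\Delta_e$ does not vanish at this point.

In case (b) put $t_j=\mu_j^n$ and $\sigma_j=n\mu_j^n$.

In both cases the substitution turns $\Delta$ into a formal sum
\[
\sum_e P_e(n)\,(\mu^e)^n ,\qquad \mu^e=\prod_j\mu_j^{e_j}.
\]
The numbers $\mu^e$ are distinct, and the $P_e$ are polynomials, not all zero. In case (b) the last claim holds because the values $P_e(0)$ are the coefficients of $\Delta(t,0)$.

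Let $\beta$ be the largest $|\mu^e|$ with $P_e\neq0$. Let $D_\ell(n)$ be the value of the Taylor polynomial of $\Delta$ of order $\ell$ at the chosen parameters. For every large $\ell$,
\begin{equation}\label{eq:lower}
\limsup_{n\to\infty}\beta^{-n}|D_\ell(n)|>0 .
\end{equation}
Indeed, after division by $\beta^n$ and by the highest power of $n$ in the terms with $|\mu^e|=\beta$, we get a nonzero trigonometric sum plus $o(1)$. Such a sum has positive mean square.

Suppose that for all large $n$ some solution from Lemma~\ref{lem:exist} has $J=0$. We have $|t|+|\sigma|\le\kappa^n$ for some $\kappa<1$ and all large $n$. Truncate at order $\ell$ the identity that expresses $\Delta$ through $\Phi$ and $J$, and evaluate it at this solution. Taylor's formula gives
\[
|D_\ell(n)|\le C_\ell(|Z|+|t|+|\sigma|)^{\ell+1}\le C_\ell'\,\kappa^{n(\ell+1)/m}.
\]
For large $\ell$ this contradicts (\ref{eq:lower}).

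Hence, for infinitely many $n$, all solutions have $J\neq0$. By Lemma~\ref{lem:exist} solutions exist and $z_1\to q^-$. Since $q$ is an iterate of $q^-$, the theorem follows. \qed

\noindent{\bf Proof of Corollary~\ref{cor}:} Apply Lemma~\ref{lem:path} to the arc of $W^u(p)$ in $N_0$, along the chain from $N_0$ to $N_1$ and back. We obtain an analytic arc of $W^u(p)$ in $N_0\setminus N_0^+$ whose ends lie on opposite sides of the graph in $W^s(p)$. The backward orbit of each of its points follows the chain. Such an orbit meets $N_1$ at a point which lies neither in $N_1^+$ nor in $N_1^-$, hence in ${\rm int}\,N_1$.

By analyticity the arc meets the graph in finitely many points. At one of them it changes sides. This is a crossing of finite multiplicity, and its orbit visits ${\rm int}\,N_1$. Theorem~\ref{thm:main} gives a transversal homoclinic point in ${\rm int}\,N_1$, and we apply H2. \qed

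\section{Algebraic aspects of the proof}\label{sec:alg}

In this section we prove Lemma~\ref{lem:key}. The symbols $T$, $\Phi$ and $J$ now denote Taylor series.

\subsection{A generic degenerate orbit}

By finite multiplicity, $\C[[Z,t,\sigma]]/(\Phi,t,\sigma)$ has finite dimension. By the complete form of Nakayama's lemma \cite[Theorem 8.4]{Ma}, $\mathcal{M}=\C[[Z,t,\sigma]]/(\Phi,J)$ is a finite module over $\C[[t,\sigma]]$.

It is enough to prove the lemma for $\sigma=0$. Indeed, if $\Delta_0(t)\mathcal{M}\subset(\sigma)\mathcal{M}$, then by the Cayley--Hamilton theorem $\mathcal{M}$ is annihilated by a series congruent to a power of $\Delta_0$ modulo $(\sigma)$.

So let $\sigma=0$, put $P=\C[[t]]$, and suppose that $(\Phi,J)\cap P=0$. Then there is a prime ideal $\mathfrak{p}\supset(\Phi,J)$ with $\mathfrak{p}\cap P=0$. The ring $\cB=\C[[Z,t]]/\mathfrak{p}$ is a local domain, which contains $P$ and is finite over it. Let $K$ be its field of fractions. For each parameter $t_*$, the derivation $t_*\,\partial/\partial t_*$ extends uniquely from $P$ to $K$. We call these extensions the {\em basic derivations}.

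\begin{lem}\label{lem:chain}
A basic derivation $\partial$ obeys the chain rule. That is, for $\Psi\in\C[[Z,t]]$ we have $\partial\Psi=\sum_X\Psi_X\,\partial X$ in $K$, where $X$ runs over all variables.
\end{lem}
{\em Proof:} Since $\cB$ is finite over $P$, there is a nonzero $c\in\cB$ with $c\,\partial\cB\subset\cB$. The map $\Psi\mapsto c(\partial\Psi-\sum\Psi_X\partial X)$ is a derivation with values in $\cB$ which vanishes on polynomials. It sends series of order greater than $\ell$ into the $\ell$-th power of the maximal ideal of $\cB$. By Krull's intersection theorem it is zero. \qed

We now have an orbit defined over $K$. Let $w_i=T(z_i)$, and let $g_i={\rm diag}(A_i^{-1},B_i)$. Then
\[
z_{i+1}=g_iw_i,\qquad z_1\in E^u=\{y=0\},\qquad w_k\in E^s=\{x=0\}.
\]
Since $J=0$ in $K$, the image of $E^u$ under $DT(z_k)g_{k-1}\cdots g_1DT(z_1)$ meets $E^s$ nontrivially. So these two spaces do not span $K^d$. Hence there are nonzero row vectors $\xi_i,\eta_i\in K^d$ with
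\[
\xi_i=\eta_i\,DT(z_i),\qquad \eta_i=\xi_{i+1}g_i,\qquad \xi_1|_{E^u}=0,\qquad \eta_k|_{E^s}=0 .
\]
For a basic derivation $\partial$, the chain rule gives
\[
\xi_{i+1}\,\partial z_{i+1}=\xi_i\,\partial z_i+\eta_i\,g_i^{-1}(\partial g_i)\,w_i .
\]
Moreover $\xi_1\partial z_1=0$ and $\xi_k\partial z_k=\eta_k\partial w_k=0$. Summing over $i$ we get
\begin{equation}\label{eq:moment}
\sum_{i=1}^{k-1}\eta_i\,g_i^{-1}(\partial g_i)\,w_i=0 .
\end{equation}
For $a\in K$, let $\nabla a$ be the vector formed by all basic derivatives of $a$. The gradients of the parameters are linearly independent. Below, upper indices denote coordinates.

\subsection{Details of case (b)}

Write $w=w_1$, $\eta=\eta_1$ and $I_j=w^jw^{u+j}$. Equation (\ref{eq:moment}) says that $\eta^jw^j=\eta^{u+j}w^{u+j}$ for $j\le u$. By general position, $w^{u+j}$ and $z_2^j$ are units of $\cB$. Put $c_j=\eta^j/w^{u+j}$. Then $\eta^j=c_jw^{u+j}$ and $\eta^{u+j}=c_jw^j$, so that
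\[
\sum_jc_j\,\partial I_j=\eta\,\partial w=\xi_1\,\partial z_1=0
\]
for every basic derivation. Since $\eta\ne0$, the gradients $\nabla I_1,\dots,\nabla I_u$ are linearly dependent.

On the other hand, $I_j=t_jz_2^jw^{u+j}$ is $t_j$ times a unit. So $\cB/(I_1,\dots,I_u)$ has finite dimension, and $\cB$ is finite over the subring of power series in $I_1,\dots,I_u$. Differentiating the minimal polynomial of $t_l$ over the field of fractions of this subring, we see that $\nabla t_l$ lies in the span of the $\nabla I_j$. This span therefore has dimension $u$, which is a contradiction. \qed

\subsection{Details of case (a)}

Now the parameters $t_{ij}$ are all distinct variables, and (\ref{eq:moment}) gives
\begin{equation}\label{eq:zero}
\eta_i^j\,w_i^j=0\qquad(1\le i<k,\ 1\le j\le d).
\end{equation}
Adjoin an indeterminate $\tau$ to $K$, and multiply all $\xi_i$ and $\eta_i$ by $\tau$. Extend the basic derivations by $\partial\tau=0$, and add one more derivation, $\tau\,\partial/\partial\tau$. From now on $\nabla$ includes it. Put
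\[
\zeta_i=(z_i,\xi_i),\qquad \chi_i=(w_i,\eta_i).
\]
These vectors have $2d$ coordinates. The {\em support} of such a vector is the set of indices of its nonzero coordinates. For $1\le i<k$, the vectors $\chi_i$ and $\zeta_{i+1}$ have the same support, which we denote by $S_i$. Put $o_i=|S_i|$.

The boundary conditions say that $\zeta_1$ is supported in the set $\Gamma$ formed by the indices of $z^1,\dots,z^u,\xi^{u+1},\dots,\xi^d$, and that $\chi_k$ is supported in the complement of $\Gamma$.

We have $\chi_i=\widehat T(\zeta_i)$, where $\widehat T(z,\xi)=(T(z),\xi\,DT(z)^{-1})$. The Jacobian matrix of $\widehat T$ is invertible. Hence the gradients of the coordinates of $\zeta_i$ and those of $\chi_i$ span the same space $\mathcal{V}_i$. Let $r_i=\dim\mathcal{V}_i$. Counting nonzero coordinates gives
\begin{equation}\label{eq:ranks}
r_i\le o_{i-1}\ \ (i>1),\qquad r_i\le o_i\ \ (i<k),\qquad r_1,r_k\le d .
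\end{equation}

\begin{lem}\label{lem:count}
$\sum_{i=1}^k r_i\ \ge\ 1+\sum_{i=1}^{k-1}o_i$.
\end{lem}
{\em Proof:} For each index in $S_i$, the ratio of the corresponding coordinates of $\zeta_{i+1}$ and $\chi_i$ equals $t_{ij}^{\pm1}$ for some $j$. So $\nabla t_{ij}\in\mathcal{V}_i+\mathcal{V}_{i+1}$. By (\ref{eq:zero}), different indices in $S_i$ give different $j$. Thus $\sum\mathcal{V}_i$ contains $\sum o_i$ independent gradients of parameters. It also contains the gradient of a nonzero coordinate of $\xi_1$. This gradient is independent of the previous ones, since its $\tau$-component is nonzero. \qed

Call an index $i$, $1<i<k$, {\em full} if $o_{i-1}=r_i=o_i$. By Lemma~\ref{lem:count} and (\ref{eq:ranks}), each of the sums
\[
\sum_{i=2}^k(o_{i-1}-r_i),\qquad \sum_{i=1}^{k-1}(o_i-r_i)
\]
has nonnegative terms and is at most $d-1$. So all but at most $2d-2$ indices are full.

Consider the rings $R^-=\C[[z-q^-]][\xi]$ and $R^+=\C[[w-q^+]][\eta]$. The map $\widehat T$ induces an isomorphism $\widehat T^*:R^+\to R^-$. For a set of indices $S$, let $\mathfrak{i}^\pm(S)\subset R^\pm$ be the ideal generated by the coordinates with indices outside $S$. We write
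\[
S\to S'\qquad\text{if}\qquad \widehat T^*\mathfrak{i}^+(S')=\mathfrak{i}^-(S).
\]
In this case, for every $i$, the vector $\zeta_i$ is supported in $S$ iff $\chi_i$ is supported in $S'$.

\begin{lem}\label{lem:arrow}
If $i$ is full, then $S_{i-1}\to S_i$.
\end{lem}
{\em Proof:} We claim that the kernel of evaluation at $\zeta_i$ is $\mathfrak{i}^-(S_{i-1})$. It certainly contains this ideal. Let $\Psi$ depend only on the variables with indices in $S_{i-1}$, and let $\Psi(\zeta_i)=0$. Since $r_i=o_{i-1}$, the gradients of these coordinates of $\zeta_i$ are independent. By the chain rule, all first partial derivatives of $\Psi$ vanish at $\zeta_i$. By induction, so do the derivatives of all orders. If $\Psi\ne0$, then one of its derivatives does not depend on $\xi$ and has a nonzero constant term. Its value is a unit of $\cB$, a contradiction. This proves the claim.

In the same way, the kernel of evaluation at $\chi_i$ is $\mathfrak{i}^+(S_i)$. The two kernels correspond under $\widehat T^*$. \qed

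We can now finish the proof. Since $k=(4^d)!$ and $d\ge2$, there are $4^d$ consecutive full indices. They give a path of $4^d$ arrows. There are only $4^d$ sets of indices, so this path contains a cycle. All sets in the cycle have the same cardinality.

Extend the cycle periodically to a sequence $\widetilde S_i$, $i\in\mathbb{Z}$, such that $\widetilde S_{i-1}\to\widetilde S_i$ for all $i$ and $\widetilde S_{i_0}=S_{i_0}$ for some $1\le i_0<k$. The period divides $k$, so $\widetilde S_k=\widetilde S_0$.

By forward and backward induction from $i_0$, the vector $\zeta_i$ is supported in $\widetilde S_{i-1}$ and $\chi_i$ is supported in $\widetilde S_i$, for all $i$. In particular $\zeta_1$ is supported in $\widetilde S_0\cap\Gamma$, and $\chi_k$ in $\widetilde S_0\setminus\Gamma$. Therefore
\[
r_1+r_k\le|\widetilde S_0|=o_{i_0}.
\]
Add the inequalities $r_i\le o_{i-1}$ for $1<i\le i_0$ and $r_i\le o_i$ for $i_0<i<k$. We get $\sum r_i\le\sum o_i$, which contradicts Lemma~\ref{lem:count}. This completes the proof of Lemma~\ref{lem:key}. \qed

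\section{A quadratic map without hyperbolic horseshoes}\label{sec:quad}

The recurrence (\ref{eq:quad}) is the map $G(z,z')=(z',\nabla V(z')-z)$, where $z=(x,w)$ and
\[
V=5(x^2+w^2)-\tfrac23x^3-xw^2 .
\]
Hence $G$ is symplectic. Its eigenvalues at the origin are $5\pm\sqrt{24}$, each of them double.

\begin{lem}\label{lem:bounded}
On every bounded orbit of $G$, $w_n=0$ for all $n$.
\end{lem}
{\em Proof:} Let $a=\inf x_n$. The first equation gives $2a\le10a-2a^2$, so $a\ge0$. If $x_n=0$ for some $n$, the same equation gives $x_{n\pm1}=w_n=0$, and by induction the orbit is zero. So assume that all $x_n>0$. Put
\[
W_n=x_nw_{n+1}-x_{n+1}w_n=x_nx_{n+1}\Big(\frac{w_{n+1}}{x_{n+1}}-\frac{w_n}{x_n}\Big).
\]
From (\ref{eq:quad}) we obtain $W_n-W_{n-1}=w_n^3$.

Suppose that $w_0\neq0$. By the symmetry $w\mapsto-w$ we may assume $w_0>0$. Then $W_0>0$ or $W_{-1}<0$. Reversing time if necessary, we may assume $W_0>0$. By induction, for $n\ge0$ both $w_n/x_n$ and $W_n$ are positive and increasing. Since $W_n$ is bounded, $\sum w_n^3<\infty$. Hence $w_n\to0$, and so $W_n\to0$. This is a contradiction. \qed

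\noindent{\bf Proof of Theorem~\ref{thm:quad}:} On the invariant plane $w=0$, the substitution $X=2x-5$ gives the H\'enon map $X_{n+1}+X_{n-1}=15-X_n^2$. Devaney and Nitecki \cite{DN} proved that if the constant term exceeds $5+2\sqrt5$, then the bounded orbits of this planar map form a hyperbolic set conjugate to the shift on two symbols. Together with Lemma~\ref{lem:bounded}, this describes the bounded orbits of $G$.

Along any nonzero bounded orbit, the sequence $\delta x_n=0$, $\delta w_n=x_n$ is a nonzero bounded solution of the variational equation of $G$. By H1, such an orbit belongs to no hyperbolic set.

It remains to find a crossing. Let $q$ be a homoclinic point of the origin which is transversal within the plane $w=0$. Represent the local invariant manifolds as analytic graphs over the eigenspaces. They are invariant under $w\mapsto-w$. So we can choose $\varphi=(\varphi_1,\varphi_2)$ analytic in $(a,b)$, where $b=0$ corresponds to the plane, with $\varphi_1$ even and $\varphi_2$ odd in $b$. Transversality in the plane means $\partial_a\varphi_1(0)\ne0$.

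The equation $\varphi_1=0$ defines an even function $a(b)$, and $\phi(b)=\varphi_2(a(b),b)$ is odd. Zeros of $\phi$ give homoclinic orbits, so by Lemma~\ref{lem:bounded} its only zero is $b=0$. Hence $\phi$ vanishes to a finite odd order. The local algebra of $\varphi$ is $\R[[b]]/(\phi)$, and the degree of $\varphi$ is $\pm1$. \qed

\section{A $C^1$ counterexample on the plane}\label{sec:c1}

Let $F$ be a smooth Smale horseshoe map of the sphere, with a source at $\infty$, one sink, and the invariant Cantor set $\Lambda\subset\R^2$. We take $F$ affine near $\Lambda$, with
\[
DF=\pm L,\qquad L={\rm diag}(5,1/5).
\]
We choose the strips so that, for every $j$, the set $\Lambda$ is covered by squares of side $5^{-j}$ which meet $\Lambda$ and are at distance at least $5^{-j}$ from each other. We call them the squares of generation $j$.

The map $f$ will be a limit of smooth conjugates of $F$. At each step we decrease the angle between the stable and unstable directions at some point of every nonperiodic orbit in $\Lambda$. Locally constant functions on $\Lambda$ are extended to a neighborhood of $\Lambda$ as locally constant functions. We denote by $R_\psi$ the rotation by the angle $\psi$.

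\subsection{Sections}

A set $U\subset\Lambda$ which is open and closed in $\Lambda$ is a {\em section} if it meets every nonperiodic orbit in $\Lambda$.

\begin{lem}\label{lem:marker}
For every section $U$ and every $n$ there is a section $U'\subset U$ which is disjoint from its first $n$ images.
\end{lem}
{\em Proof:} There are finitely many points $p\in U$ of period $\pi(p)\le n$. Choose disjoint open and closed neighborhoods $V_p\subset U$ of these points, so small that
\begin{itemize}
\item $F^{\pm\pi(p)}(V_p)$ lies in $U$ and meets no other $V_{p'}$,
\item $p$ is the only point whose whole $F^{\pi(p)}$-orbit stays in $V_p$.
\end{itemize}
The $F^{\pi(p)}$-orbit of a nonperiodic point of $V_p$ leaves $V_p$ in forward or backward time. When it first does so, it is in $W=U\setminus\bigcup V_p$. So $W$ is a section.

The set $W$ has no points of period at most $n$. Hence it is a union of open and closed sets $W_1,\dots,W_l$, each disjoint from its first $n$ images. Put $U^1=W_1$ and
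\[
U^{i+1}=U^i\cup\Big(W_{i+1}\setminus\bigcup_{|t|\le n}F^t(U^i)\Big).
\]
The set $U'=U^l$ is disjoint from its first $n$ images, and its iterates cover $W$. \qed

\subsection{Conjugacies with a prescribed derivative on $\Lambda$}

\begin{lem}\label{lem:real}
Let $M^r:\Lambda\to SL(2,\R)$, $r\in[0,1]$, be smooth in $r$ and constant on the elements of a fixed finite partition of $\Lambda$ into open and closed sets. Assume $M^0=\Id$. For every $\epsilon>0$ there are an open set $O\supset\Lambda$, contained in the $\epsilon$-neighborhood of $\Lambda$, and a smooth diffeomorphism $h$ supported in $O$, such that
\begin{description}
\item[1.] $h$ moves points by less than $\epsilon$,
\item[2.] $h$ is locally affine near $\Lambda$, and $Dh=M^1$ there,
\item[3.] for each $z\in O\cup F^{-1}(O)$ there is $r\in[0,1]$ with
\[
\|Dh(z)-M^r(z)\|<\epsilon,\qquad \|Dh(Fz)-M^r(Fz)\|<\epsilon .
\]
\end{description}
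\end{lem}
{\em Proof:} Take $m$ large, and put $E_i=(M^{(i-1)/m})^{-1}M^{i/m}=\Id+O(1/m)$ for $i=1,\dots,m$. We choose generations $j_1<\dots<j_m$. Let $\ell_i=5^{-j_i}$. Let $O_i$ and $O_i'$ be the open neighborhoods, of radii $\ell_i/4$ and $\ell_i/8$, of the union of the squares of generation $j_i$. Take $j_1$ so large that all $M^r$ are constant on each component of $O_1$. Take the following generations so that
\begin{equation}\label{eq:nest}
O_{i+1}\cup F(O_{i+1})\cup F^{-1}(O_{i+1})\subset O_i' .
\end{equation}
On the component of $O_i$ with center $c$ put
\[
h_i(z)=z+b\big((z-c)/\ell_i\big)(E_i-\Id)(z-c),
\]
and put $h_i(z)=z$ outside $O_i$. Here $b$ is one fixed cutoff function, chosen so that $h_i$ is supported in $O_i$ and has derivative $E_i$ on $O_i'$. Then $Dh_i=\Id+O(1/m)$, with a constant independent of the generations. So $h_i$ is a diffeomorphism, and it preserves each component of $O_i$.

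Let $h=h_1\circ\cdots\circ h_m$ and $O=O_1$. For $j_1$ large, $O$ is close to $\Lambda$ and assertion 1 holds. Let $i(z)$ be the largest $i$ with $z\in O_i$, and let $i(z)=0$ outside $O_1$. If $i=i(z)\ge1$, then the maps $h_l$ with $l>i$ are the identity near $z$. By (\ref{eq:nest}), those with $l<i$ are applied at points of $O_l'$. Hence
\[
Dh(z)=E_1\cdots E_{i-1}\,Dh_i(z)=M^{i/m}(z)+O(1/m).
\]
For $z\in O_m'$ the product is exactly $M^1(z)$, which gives assertion 2. By (\ref{eq:nest}) we have $|i(Fz)-i(z)|\le1$, which gives assertion 3. \qed

\subsection{The inductive step}

We say that $(H,U)$ is a {\em pair with angle $\theta$} if the following holds. The map $H$ is a smooth diffeomorphism, locally affine near $\Lambda$, with $B=DH\in SL(2,\R)$ on $\Lambda$. The set $U$ is a section, and on $U$ the lines spanned by $Be_1$ and $Be_2$ make the angle $\theta$. These lines are the unstable and stable directions of $HFH^{-1}$.

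\begin{lem}\label{lem:step}
Let $(H,U)$ be a pair with angle $\theta\le\pi/2$, and let $0<\theta'<\theta$ and $\epsilon>0$. There is a pair $(H',U')$ with angle $\theta'$ such that
\begin{description}
\item[1.] $H'=H$ outside the $\epsilon$-neighborhood of $\Lambda$, and $H'$, $(H')^{-1}$ are uniformly $\epsilon$-close to $H$, $H^{-1}$,
\item[2.] the maps $g=HFH^{-1}$ and $g'=H'F(H')^{-1}$ satisfy, at every point $z$,
\[
\|Dg'(z)-R_\psi Dg(z)\|<\epsilon\quad\text{for some }|\psi|\le\theta,
\]
where $\psi=0$ unless $H^{-1}(z)$ is $\epsilon$-close to $F^{-1}(U)$.
\end{description}
\end{lem}
{\em Proof:} For $x\in U$ choose $\phi(x)=\pm(\theta-\theta')$, locally constant, so that $R_\phi$ turns the line of $B(x)e_1$ towards the line of $B(x)e_2$. Put
\[
P_r=B(x)^{-1}R_{r\phi}B(x),\qquad r\in[0,1].
\]
The two lines never meet during this rotation, so the upper left entry of $P_r$ stays positive. Hence $P_r=X_rD_rY_r$, where $X_r$ is lower unipotent, $D_r$ is positive diagonal and $Y_r$ is upper unipotent. These factors are smooth in $r$ and equal $\Id$ for $r=0$. They take finitely many values as functions of $x$.

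Take $n$ large. By Lemma~\ref{lem:marker} there is a section $U'\subset U$ disjoint from its first $2n+1$ images. For $x\in U'$ put
\[
M^r(F^tx)=\begin{cases}
L^tX_rL^{-t}\,D_r^{1-t/n}&\text{for }0\le t<n,\\
L^tY_r^{-1}L^{-t}&\text{for }-n\le t<0,
\end{cases}
\]
and put $M^r=\Id$ on the rest of $\Lambda$. The matrices $L^tX_rL^{-t}$ tend exponentially to $\Id$ as $t\to+\infty$, and the matrices $L^tY_r^{-1}L^{-t}$ do so as $t\to-\infty$. A direct computation gives
\[
M^r(Fy)\,L\,M^r(y)^{-1}=\begin{cases}
P_rL&\text{if }Fy\in U',\\
L+O(1/n)&\text{otherwise},
\end{cases}
\]
uniformly in $y\in\Lambda$ and $r$. Let
\[
A^r(y)=B(Fy)M^r(Fy)\,DF(y)\,M^r(y)^{-1}B(y)^{-1}.
\]
Then $A^r(y)=R_{r\phi}A^0(y)$ if $Fy\in U'$, and $A^r(y)=A^0(y)+O(1/n)$ otherwise. We fix $n$ so that the last error is below $\epsilon/2$.

Apply Lemma~\ref{lem:real} to $M^r$ with a much smaller number in place of $\epsilon$, and put $H'=H\circ h$. This gives assertion 1. Let $z=H'(v)$. If $v\notin O\cup F^{-1}(O)$, then $Dg'(z)=Dg(z)$. Otherwise $v$ and $h(v)$ are close to a point $y\in\Lambda$. Then $Dg(z)=A^0(y)$, and by Lemma~\ref{lem:real} the matrix $Dg'(z)$ is $\epsilon/2$-close to $A^r(y)$ for some $r$. This gives assertion 2.

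Finally, on $U'$ we have $DH'=BX_1D_1$. This matrix sends $e_2$ to a multiple of $Be_2$, and it sends $e_1$ to $BP_1e_1=R_\phi Be_1$. So the new angle is $\theta'$. \qed

\subsection{Proof of Theorem~\ref{thm:c1}}

{\bf Construction.} Start with $H_0=\Id$ and $\theta_0=\pi/2$. Let $U_0$ be the section for which $F^{-1}(U_0)$ consists of the points whose symbols at times $0$ and $1$ differ. Choose $\theta_1>\theta_2>\dots>0$ and $\epsilon_n>0$ so that $\sum_{n\ge1}\theta_n$ and $\sum_{n\ge0}\epsilon_n$ are small. Lemma~\ref{lem:step} gives pairs $(H_n,U_n)$ with angles $\theta_n$. Put $f_n=H_nFH_n^{-1}$.

The maps $H_n$ and their inverses converge uniformly, so $H=\lim H_n$ is a homeomorphism. Hence $f_n\to f=HFH^{-1}$ uniformly. All $f_n$ agree with $F$ outside a small neighborhood of $\Lambda$. In this neighborhood $Df_n$ is within $\sum\epsilon_l$ of a rotation times $L$. Therefore
\[
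\|Df_{n+1}-Df_n\|\le6\theta_n+\epsilon_n ,
\]
and $Df_n$ converges uniformly to an invertible limit. So $f$ is a $C^1$ diffeomorphism.

On $\Lambda$ the cocycles $A_n=Df_n\circ H_n$ converge uniformly to $A=Df\circ H$. The characteristic polynomial of the product of $A_n$ along a periodic orbit does not depend on $n$. Hence $f$ has the same multipliers as $F$.

\medskip\noindent{\bf Hyperbolic sets.} Suppose that a hyperbolic set of $f$ contains $H(x)$ for a nonperiodic $x\in\Lambda$. Let $Y$ be the closure of the orbit of $x$. The cocycle $A$ has determinant $1$ and is uniformly hyperbolic over $Y$. By H3, the angle between the stable and unstable directions of $A_n$ on $Y$ is bounded below, uniformly in large $n$. But $Y$ meets $U_n$, where this angle equals $\theta_n\to0$. This is a contradiction.

Any other nonperiodic orbit of $f$ connects two different sets among the source, $H(\Lambda)$ and the sink. In a hyperbolic set the dimension of the stable space is constant on the closure of an orbit. On these three sets it would have to be $0$, $1$ and $2$ respectively. So such an orbit lies in no hyperbolic set either.

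Thus every hyperbolic set of $f$ consists of periodic orbits, and the same holds for the iterates of $f$. By H2 there is no transversal homoclinic point. The conclusion of Conjecture~\ref{con} fails, since a nonperiodic itinerary requires a nonperiodic point.

\medskip\noindent{\bf The assumptions of the conjecture.} The fixed points $p_0,p_1\in\Lambda$ do not belong to $F^{-1}(U_0)$. Before the construction, fix $\delta>0$ so small that $F$ is affine on the ball of radius $4\delta$ around each point of $\Lambda$, and that the balls around $p_0$ and $p_1$ are disjoint from each other and at positive distance from $F^{-1}(U_0)$. For $x\in\Lambda$, let $N(x)$ be the square with center $H(x)$ and side $2\delta$. Put $N_i=N(p_i)$.

The first step of the construction uses no rotation near $p_0$ and $p_1$, and the later steps are $C^1$ small. Hence $\|Df-DF\|<1/10$ on $N_0\cup N_1$. So (\ref{eq:hyp}) holds, and $f$ is hyperbolic on $N_0$ and $N_1$.

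The map $F$ sends a square of side $2\delta$ centered at $x\in\Lambda$ onto a rectangle of width $10\delta$ and height $2\delta/5$ centered at $F(x)$. If $\sum\epsilon_n$ is small enough, then $H$ is close to the identity and $f$ is close to $F$, so the straight line homotopy from $f$ to $F$ shows that
\[
N(x)\cov N(x')\qquad\text{whenever}\quad x,x'\in\Lambda,\ \ |F(x)-x'|<\delta/4 .
\]
This gives $N_i\cov N_i$. Long segments of heteroclinic orbits of $F$, from $p_0$ to $p_1$ and back, give the rest of the chains (\ref{eq:chains}). \qed

\section{Concluding remarks, future work}\label{sec:fut}

The proof of Theorem~\ref{thm:main} uses $f$ only near the closure of the orbit of $q$. So it applies to periodic points and to Poincar\'e maps of flows. The number $k=(4^d)!$ was chosen for convenience, and the proof gives no bound for the passage times.

We have not settled the following questions.
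\begin{itemize}
\item Can general position be removed from condition (b)? In the symplectic case a passage has only $d/2$ free parameters, and the count in Lemma~\ref{lem:count} is no longer sufficient.
\item Is finite multiplicity needed? For analytic maps a negative answer, valid also for non-isolated intersections, would extend Corollary~\ref{cor} to several unstable directions.
\item Is there a smooth example like the one in Theorem~\ref{thm:quad} in dimension three? In dimension two there is none, by \cite{Ka}.
\end{itemize}

\end{document}
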